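\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PD}{\operatorname{PD}}

\begin{document}

\title{Singularity links with exotic Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhmedov and Ozbagci found a family of Seifert fibered singularity links, all with positive first Betti number, whose canonical contact structures have infinitely many exotic simply-connected Stein fillings. We prove that the link of \emph{every} isolated hypersurface singularity in $\C^3$ whose Milnor fiber has $b_2^+\geq 3$ has this property, and that the fillings can be chosen homeomorphic to the Milnor fiber. We also obtain such fillings for every Seifert fibered homology sphere except $S^3$, $\Sigma(2,3,5)$, $\Sigma(2,3,7)$ and $\Sigma(2,3,11)$. The fillings are distinguished by their first Chern classes. When the link is a rational homology sphere, we show that $b_2^+\geq 3$ is the exact range in which this is possible.
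\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\C^3,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point. Its link $Y_f$ has a canonical contact structure $\xi_{can}$, unique up to isomorphism \cite{cnp}, and its Milnor fiber $M_f$ is a simply-connected Stein filling of $\xi_{can}$ with $c_1=0$. We write $\mu_+=b_2^+(M_f)$, and $p_g$ for the geometric genus of the singularity. These are related by
\begin{equation}\label{durfee}
\mu_+ + b_1(Y_f)=2p_g,
\end{equation}
see \cite{du,st2}.

In this paper we show that a mild condition on $\mu_+$ forces the Milnor fiber to have infinitely many exotic Stein copies, all with the same contact boundary. No assumption is made on the shape of the resolution graph.\\

\noindent{\bf Theorem \ref{main}.} \emph{If $\mu_+\geq 3$, then $(Y_f,\xi_{can})$ has infinitely many pairwise non-diffeomorphic Stein fillings homeomorphic to $M_f$. Each of them has $c_1\neq0$, and none is diffeomorphic to $M_f$.}\\

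\noindent{\bf Theorem \ref{qhs}.} \emph{Suppose that $Y_f$ is a rational homology sphere. Then $(Y_f,\xi_{can})$ has a Stein filling that is homeomorphic to $M_f$ and has $c_1\ne0$ if and only if $p_g\geq2$. In that case it has infinitely many, up to diffeomorphism.}\\

\noindent{\bf Theorem \ref{seif}.} \emph{Every Seifert fibered homology sphere $\Sigma(a_1,\dots,a_m)$, $m\geq3$, other than $\Sigma(2,3,5)$, $\Sigma(2,3,7)$ and $\Sigma(2,3,11)$ has infinitely many exotic simply-connected Stein fillings of its canonical contact structure, all homeomorphic to the Milnor fiber.}\\

The first exotic Stein fillings of a fixed contact manifold were found by Akhmedov, Etnyre, Mark and Smith \cite{aems}. Akhmedov and Ozbagci \cite{ao1} used knot surgery on Lefschetz fibrations to obtain infinitely many exotic simply-connected fillings of certain singularity links that are Seifert fibered over a surface of genus at least $6$. They later realized every finitely presented fundamental group \cite{ao2}; here we consider only simply-connected fillings. Baykur, N\'emethi and Plamenevskaya \cite{bnp} gave infinitely many Stein fillings for a large class of resolution graphs containing a curve of genus greater than $2$, distinguished by their Euler characteristics. The links in these theorems all have $b_1>0$. Yasui \cite{ya} found homology spheres with infinitely many exotic Stein fillings, but they are hyperbolic and so are not singularity links. To our knowledge, no singularity link that is a rational homology sphere was previously known to have infinitely many exotic Stein fillings.

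Some hypothesis on $\mu_+$ is needed. The singularities with $\mu_+=0$ are the simple and the simple elliptic ones, and by Ohta and Ono \cite{oo1,oo2} their Milnor fibers have no exotic Stein copies filling $\xi_{can}$. We do not settle the two remaining values $\mu_+=1,2$. Theorem~\ref{qhs} shows that for rational homology spheres in this range any exotic copy must have $c_1=0$, but it does not exclude such copies.

Our fillings are obtained by cutting $M_f$ along the link of an adjacent singularity and regluing by a contactomorphism supported near a torus. This is a form of Luttinger surgery \cite{lu}, whose effect on the canonical class was computed in \cite{adk}. Torus surgery combined with the adjunction inequality was used to produce exotic Stein fillings in \cite{ay,ya,na}. Ozbagci \cite{oz} reglues by contactomorphisms to explain Baykur's planar examples \cite{ba}, and Keating \cite{ke1,ke2} constructed Lagrangian tori in Milnor fibers, including ones with nonzero Maslov class. The main new point here is that a suitable homologically essential torus exists whenever $\mu_+\geq3$. We find it by combining the weighted blow-ups that Reid \cite{re} uses for elliptic singularities with an estimate for periods.

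\section{Contactomorphisms of Seifert fibered singularity links}\label{sec:twist}

Let $w=(w_1,w_2,w_3)$ be positive integers with greatest common divisor $1$, and put $|w|=w_1+w_2+w_3$. Let $h(x,y,z)$ be a weighted homogeneous polynomial of degree $d$ with an isolated critical point at the origin, and put $a=d-|w|$.

The circle acts with weights $w$ on $\Sigma_h=\{h=0\}\cap S^5$ and preserves the contact structure $\xi=\xi_{can}$. All but finitely many orbits are free, and the quotient $E_h$ is a compact Riemann surface. A \emph{vertical torus} is the preimage in $\Sigma_h$ of a simple closed curve in $E_h$ that avoids the non-free orbits. Recall that two homotopy classes of trivializations of $\xi$ differ by an element of $H^1(\Sigma_h;\Z)$.

\begin{lemma}\label{twist}
Suppose that $a\ne0$, and let $T\subset\Sigma_h$ be a vertical torus. There are a contactomorphism $\psi$ of $(\Sigma_h,\xi)$ and an integer $k\neq0$ such that
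\begin{enumerate}
\item $\psi$ acts trivially on $H_*(\Sigma_h;\Z)$ and on the set of spin structures;
\item $\psi^n$ changes every trivialization of $\xi$ by $nk\PD[T]$, for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generator $R$ of the circle action is transverse to $\xi$, so there is an invariant contact form $\alpha$ with $\alpha(R)=1$. Near $T$ we can choose coordinates $s\in(-\epsilon,\epsilon)$ and $\varphi,\theta\in\mathbb R/2\pi\Z$ in which
\[
R=\partial_\theta,\qquad \alpha=d\theta+(s+s_0)\,d\varphi
\]
for a constant $s_0$. Indeed, $d\alpha$ descends to an area form on an annulus in $E_h$, which we write as $ds\wedge d\varphi$, and an exact term in $\alpha$ can be absorbed in $\theta$.

Choose a compactly supported function $A(s)$ with integral $2\pi$, and put
\[
B(s)=-\int_{-\epsilon}^s(r+s_0)A'(r)\,dr,\qquad
\tau(s,\varphi,\theta)=(s,\,\varphi+A(s),\,\theta+B(s)).
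\]
Then $\tau^*\alpha=\alpha$. We have $B=0$ near $-\epsilon$, and integration by parts gives $B=2\pi$ near $\epsilon$. So $\tau$ extends by the identity to a contactomorphism of $\Sigma_h$.

The holomorphic $2$-form $\Omega=\Res(dx\,dy\,dz/h)$ has no zeros on $\{h=0\}\setminus\{0\}$, and it has weight $-a$ under the circle action. Thus $\sigma=\iota_R\Omega|_\xi$ trivializes $\xi$. Near $T$ it has the form $e^{-ia\theta}\sigma_0$, where $\sigma_0$ is pulled back from the annulus. The map induced by $\tau$ on the annulus is isotopic to the identity with compact support. Hence $(\tau^n)^*\sigma$ is homotopic to $e^{-inaB}\sigma$, and the map $e^{iB}\colon\Sigma_h\to S^1$ represents $\pm\PD[T]$.

The action of $\tau$ on $H_1(\Sigma_h;\Z)$ is $\gamma\mapsto\gamma\pm(\gamma\cdot T)o$, where $o$ is the class of a free orbit. This class is torsion, because the Seifert fibration has nonzero Euler number. So a power of $\tau$ acts trivially on $H_1$, and by duality on $H^1$ and $H_2$. A further power $\psi=\tau^m$, $m>0$, also fixes the finitely many spin structures. Now (2) holds for $\sigma$ with $k=\pm ma$. It then holds for every trivialization, since $\psi$ acts trivially on $H^1$.
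\end{proof}

\section{Regluing Stein domains}

We use the adjunction inequality for a Stein domain $W$ \cite{lm,am}: if $S\subset W$ is a closed connected embedded oriented surface with $[S]\neq0$, then
\[
|\langle c_1(W),[S]\rangle|+S\cdot S\leq 2g(S)-2 .
\]

\begin{lemma}\label{adj}
\begin{enumerate}
\item Let $W_n$, $n\geq1$, be simply-connected Stein domains such that $c_1(W_n)$ is nonzero and divisible by $n$. Then the $W_n$ represent infinitely many diffeomorphism types.
\item A Stein domain diffeomorphic to a Milnor fiber $M_f$ has $c_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact simply-connected $4$-manifold, and represent a basis of $H_2$ by surfaces. The inequality shows that only finitely many elements of the free abelian group $H^2$ are Chern classes of Stein structures, with either orientation. So this manifold is diffeomorphic to only finitely many $W_n$, which proves (1).

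The group $H_2(M_f)$ has a basis of embedded spheres of square $-2$. The inequality rules out a Stein structure with the opposite orientation, and it forces $c_1$ to vanish on each sphere. This proves (2).
\end{proof}

We also need a special case of Boyer's theorem \cite[Theorem 0.7 and Proposition 0.8]{bo}. Let $N$ be a compact simply-connected smooth spin $4$-manifold with connected boundary. An orientation-preserving diffeomorphism of $\partial N$ extends to a homeomorphism of $N$ if it acts trivially on homology and preserves the induced spin structure.

\begin{proposition}\label{reglue}
Let $W=N\cup Z$ be a simply-connected Stein domain with $c_1(W)=0$, split along a regular level set into a simply-connected Stein domain $N$ and a Stein cobordism $Z$. Suppose that $\partial N$ is contactomorphic to $\Sigma_h$, with $a\neq0$. Suppose also that some vertical torus $T\subset\partial N$ has nonzero intersection number with a class in $H_2(W)$. Then the contact boundary of $W$ has Stein fillings $W_n$, $n\geq1$, homeomorphic to $W$, such that $c_1(W_n)$ is nonzero and divisible by $n$.
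\end{proposition}

\begin{proof}
Take $\psi$ and $k$ from Lemma~\ref{twist}, and let $W_n=N\cup_{\psi^n}Z$. After rescaling the Liouville form of $Z$ and inserting a piece of the symplectization of $\partial N$, the Weinstein structures of $N$ and $Z$ glue. The resulting Weinstein structure is homotopic to a Stein structure \cite[Chapter 13]{ce}. So $W_n$ is a Stein filling of $\partial W$.

The manifold $N$ is spin because $c_1(W)=0$. By Boyer's theorem, $\psi^n$ extends to a homeomorphism of $N$. Together with the identity of $Z$, this gives a homeomorphism between $W_n$ and $W$.

Fix a trivialization of $\det_\C TW$. Along $\partial N$ this bundle is $\xi$. In $W_n$, the induced trivializations over $N$ and over $Z$ differ along $\partial N$ by $\pm nk\PD[T]$. Therefore
\[
c_1(W_n)=\pm nk\,\delta_n(\PD[T]),
\]
where $\delta_n\colon H^1(\partial_-Z)\to H^2(W_n)$ is the Mayer--Vietoris map. Since $H^1(N)=0$, the kernel of $\delta_n$ is the image of $H^1(Z)$, which does not depend on $n$. For $n=0$, the class $\delta_0(\PD[T])$ evaluates on $H_2(W)$ as intersection with $\pm T$, so it has infinite order. Hence no nonzero multiple of $\PD[T]$ lies in the kernel, and $c_1(W_n)\ne0$.
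\end{proof}

\section{Weights for singularities with $\mu_+\geq3$}

We write $\ord_w f$ for the smallest $w$-degree of a monomial of $f$, and $f_j$ for the homogeneous part of ordinary degree $j$. Two standard facts will be used.

First, if the part of $f$ of lowest $w$-degree has an isolated critical point, then its Milnor fiber is diffeomorphic to $M_f$. In that case, by \cite{st1},
\begin{equation}\label{count}
\mu_+=2\cdot\#\{\text{monomials of $w$-degree less than }\ord_wf-|w|\}.
\end{equation}
Second, if in addition $w$ is a permutation of $(1,1,1)$, $(2,1,1)$ or $(3,2,1)$ and $\ord_wf=|w|$, then $f$ is simple elliptic \cite{sa}. A simple elliptic singularity has $p_g=1$ and is resolved by a single smooth elliptic curve.

The next lemma is the first part of Arnold's classification \cite{agv}, in the form we need.

\begin{lemma}\label{arn}
Let $\phi(u_1,u_2,u_3)$ be a germ that vanishes and has a critical point at $0$. Suppose that it is not of type $A_k$ or $D_k$ with $k\leq\infty$, or of type $E_6,E_7,E_8$. Then $\phi_2$ has rank at most $1$. If $\phi_2=cu_1^2$ with $c\neq0$, then $\phi_3(0,u_2,u_3)=\lambda^3$ for a linear form $\lambda$, and the following hold.
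\begin{enumerate}
\item If $\lambda=0$, then $\ord_{(2,1,1)}\phi\geq4$.
\item If $\lambda$ is a nonzero multiple of $u_2$, then $\ord_{(3,2,1)}\phi\geq6$ after the substitution $u_1\mapsto u_1+\gamma u_3^2$ that removes the monomial $u_1u_3^2$. We have $\gamma=0$ if either $u_1u_3^2$ or $u_3^4$ is absent from $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the splitting lemma, rank at least $2$ gives type $A$, and rank $1$ with a cubic that is not a cube gives type $D$. Statement (1) is immediate.

After the substitution in (2), the only possible monomials of $(3,2,1)$-degree less than $6$ are $u_3^4$, $u_2u_3^3$ and $u_3^5$. If one of them occurred, the first to occur would make $\phi$ semi-quasihomogeneous of type $E_6$, $E_7$ or $E_8$, respectively. Finally, the substitution adds $-c\gamma^2$ to the coefficient of $u_3^4$. So $\gamma=0$ if that coefficient was already zero.
\end{proof}

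We work with the twelve weight systems below. In each row, $q$ has $w$-degree $d$ and an isolated critical point, and
\begin{equation}\label{aw}
a=d-|w|=w_3 .
\end{equation}
\[
\begin{array}{r|l|l|l|l}
\text{row}&(w;d)&q&v&w'\\ \hline
1&(1,1,1;4)&x^4+y^4+z^4&&\\
2&(2,1,1;5)&x^2z+y^5+z^5&&\\
3&(3,1,1;6)&x^2+y^6+z^6&&\\ \hline
4&(2,2,1;6)&x^3+y^3+z^6&(1,1,1)&(1,1,1)\\
5&(3,2,1;7)&x^2z+xy^2+z^7&(1,1,1)&(2,1,1)\\
6&(4,3,1;9)&x^2z+y^3+z^9&(1,1,1)&(3,2,1)\\
7&(5,3,2;12)&x^2z+y^4+z^6&(1,1,1)&(3,1,2)\\
8&(5,4,3;15)&x^3+y^3z+z^5&(1,1,1)&(2,1,3)\\
9&(4,2,1;8)&x^2+y^4+z^8&(2,1,1)&(2,1,1)\\
10&(5,3,1;10)&x^2+y^3z+z^{10}&(2,1,1)&(3,2,1)\\
11&(7,3,2;14)&x^2+y^4z+z^7&(2,1,1)&(3,1,2)\\
12&(6,4,1;12)&x^2+y^3+z^{12}&(3,2,1)&(3,2,1)
\end{array}
\]
In rows 4--12 we use the chart $x=x'z^{v_1}$, $y=y'z^{v_2}$ of the $v$-weighted blow-up. For a germ $F$ with $\ord_vF\geq|v|$ we put
\[
F'(x',y',z)=z^{-|v|}F(x'z^{v_1},y'z^{v_2},z).
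\]
The weights $w$ of $(x,y,z)$ correspond to the weights $w'$ of $(x',y',z)$. A monomial of $F$ has $w$-degree $d+j$ exactly when the corresponding monomial of $F'$ has $w'$-degree $|w'|+j$. In rows 1--3 we set $x'=x$, $y'=y$, $w'=w$ and $F'=F$. In every row, $q'$ is a polynomial not divisible by $z$.

\begin{definition}\label{degen}
Suppose that $\ord_wf\geq d$, and in rows 4--12 also that $\ord_vf\geq|v|$. Let $\hat f$ be the part of $f$ of $w$-degree $d$, which may be zero. We call $f$ \emph{degenerate} for the given row if $\hat f'$ has a critical point $P\neq0$, where in rows 1--3 we require $z(P)\neq0$.
\end{definition}

\begin{proposition}\label{weights}
If $\mu_+\geq3$, then in suitable coordinates $f$ is degenerate for one of the twelve rows.
\end{proposition}

\begin{proof}
If $f$ has multiplicity $2$, we write $f=x^2+G(y,z)$. Since $\mu_+>0$, the germ $f$ is not simple, so $G$ has multiplicity at least $3$.

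\smallskip
\emph{Step 1: rows 1--3.} We have $\ord_wf\geq d$ in the following three situations.
\begin{itemize}
\item Row 1: $f$ has multiplicity at least $4$.
\item Row 2: $f$ has multiplicity $3$, $f_3=x^2(cx+l(y,z))$ with $l\neq0$, and $x$ divides $f_4$.
\item Row 3: $f=x^2+G$, and $G$ has multiplicity at least $6$.
\end{itemize}
If $\hat f$ had an isolated critical point, \eqref{count} would give $\mu_+=2$. So $\hat f$ has a critical point $P\neq0$. In rows 2 and 3, $P$ is not on the $x$-axis, because $\hat f$ contains $x^2l$ or $x^2$. A linear change of the variables of weight $1$ now gives $z(P)\neq0$.

From now on we assume that none of these situations occurs in any coordinates. Three cases remain.
\begin{itemize}
\item[(I)] $f$ has multiplicity $3$. Put $v=(1,1,1)$.
\item[(II)] $f=x^2+G$, and $G$ has multiplicity $4$ or $5$. Put $v=(2,1,1)$.
\item[(III)] $f=x^2+G$, and $G$ has multiplicity $3$. Put $v=(3,2,1)$. By Lemma~\ref{arn} we may assume that $\ord_vf=6$ and that $y^3$ occurs in $G$.
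\end{itemize}
In all three cases $\ord_vf=|v|$. Let $\pi\colon X'\to X=\{f=0\}$ be the strict transform under the $v$-weighted blow-up, and let $D$ be the exceptional divisor of that blow-up. The surface $X'$ avoids the singular points of the blown-up space, because $x^2$ occurs in (II), and $x^2$ and $y^3$ occur in (III). By adjunction,
\begin{equation}\label{can}
K_{X'}=\pi^*K_X-D|_{X'}.
\end{equation}

\emph{Step 2: $X'$ has a singular point $Q$ that satisfies the hypothesis of Lemma~\ref{arn} and is not simple elliptic.}

Suppose first that $X'$ has isolated singularities, that $k\geq0$ of them are simple elliptic, and that the rest are simple. Let $\rho\colon\widetilde X\to X$ be a resolution factoring through $X'$. Then $p_g$ is the colength of $\rho_*\omega_{\widetilde X}$ in $\omega_X$. Every function vanishing at the origin vanishes along $D$, so by \eqref{can} the colength of $\pi_*\omega_{X'}$ in $\omega_X$ is at most $1$. The colength of $\rho_*\omega_{\widetilde X}$ in $\pi_*\omega_{X'}$ is at most the sum of the geometric genera of the singular points of $X'$, which is $k$. Hence $p_g\leq k+1$. The resolution contains $k$ elliptic curves, so $b_1(Y_f)\geq2k$. Now \eqref{durfee} gives $\mu_+\leq2$, a contradiction. So $Q$ exists when the singularities of $X'$ are isolated.

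The singularities are isolated in (III), where the curve $X'\cap D$ is reduced. They are also isolated in (II), where $X'$ is locally $x'^2+G'=0$ with $G'$ reduced.

In (I) we have $f'=f_3(x',y',1)+zf_4(x',y',1)+\cdots$. A curve of singular points must be a line $x=0$ in $D$ such that $x^2$ divides $f_3$ and $x$ divides $f_4$. Since row 2 is excluded, $f_3=cx^3$. Choose $Q$ on this line where $f_4/x$ vanishes, and move it to the origin of the chart by a linear change of $y,z$. Then $f'_2$ is a multiple of $z^2$ and $f'(x',y',0)=cx'^3$, so $Q$ is not of type $A$ or $D$. It is not an isolated singular point, so it is neither of type $E$ nor simple elliptic.

\smallskip
\emph{Step 3: rows 4--12.} We may assume that $Q$ is the origin of the chart $(x',y',z)$. In (I) and (II) this takes a linear change of the variables of weight $1$. In (III), the curve $X'\cap D$ is smooth at its point with $z=0$, so $Q$ lies in this chart, and a change $y\mapsto y+\beta z^2$ suffices.

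It is enough to arrange $\ord_{w'}f'\geq|w'|$ for one of the rows. Indeed, $Q$ is not simple elliptic, so $\hat f'$ will then have a critical point other than the origin. We apply Lemma~\ref{arn} to $f'$.

\emph{Case} (I). Every monomial $x'^iy'^jz^l$ of $f'$ has $i+j\leq l+3$. In particular, $y'^4$ is absent. If $f'_2=0$, we are in row 4. Otherwise $f'_2=\ell^2$ for a linear form $\ell\neq0$.

Suppose that $\ell$ is not a multiple of $z$. A linear change of $x,y$ followed by $x\mapsto x+\beta z^2$ makes $\ell$ a multiple of $x'$. Write $f'_3(0,y',z)=\lambda^3$.
\begin{itemize}
\item If $\lambda=0$, we are in row 5.
\item If $\lambda$ is not a multiple of $z$, a change $y\mapsto y+\beta z^2$ makes it a multiple of $y'$. The substitution in Lemma~\ref{arn}(2) is induced by $x\mapsto x+\gamma z^3$, and it puts us in row 6.
\item If $\lambda$ is a nonzero multiple of $z$, take $(u_1,u_2,u_3)=(x',z,y')$. Here $\gamma=0$ because $y'^4$ is absent, and we are in row 7.
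\end{itemize}

Suppose that $\ell$ is a multiple of $z$. Then $f'(x',y',0)=f_3(x',y',1)$ has no terms of degree less than $3$, so it is a nonzero cubic form in $x',y'$. It is a cube by Lemma~\ref{arn}, and a linear change of $x,y$ makes it $x'^3$. Take $(u_1,u_2,u_3)=(z,x',y')$. Again $\gamma=0$, and we are in row 8.

\emph{Case} (II). Here $f'=x'^2+G'(y',z)$ with $G'_2=0$ and $G'_3=\lambda^3$, and always $\gamma=0$. If $\lambda=0$, we are in row 9. If $\lambda$ is not a multiple of $z$, a change $y\mapsto y+\beta z^2$ puts us in row 10. If $\lambda$ is a nonzero multiple of $z$, we are in row 11.

\emph{Case} (III). Again $f'=x'^2+G'$ with $G'_2=0$ and $G'_3=\lambda^3$. Since $y'^3$ occurs in $G'$, the form $\lambda$ is not a multiple of $z$. A change $y\mapsto y+\beta z^3$ puts us in row 12.
\end{proof}

\section{Singularity links with exotic Milnor fibers}

\begin{theorem}\label{main}
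If $\mu_+\geq 3$, then $(Y_f,\xi_{can})$ has infinitely many pairwise non-diffeomorphic Stein fillings homeomorphic to $M_f$. Each of them has $c_1\neq0$, and none is diffeomorphic to $M_f$.
\end{theorem}

\begin{proof}
Choose coordinates and a row as in Proposition~\ref{weights}, and put
\[
h_t=\hat f+tq .
\]
Having an isolated critical point is a Zariski open condition on polynomials of $w$-degree $d$, and $q$ satisfies it. So there is $\delta>0$ such that, for $0<t\leq\delta$, the polynomial $h_t$ has an isolated critical point and $h_t'$ is not divisible by $z$. We write $\Sigma_t$ and $E_t$ for $\Sigma_{h_t}$ and $E_{h_t}$. The proof has four parts.\\

\textbf{\underline{Part 1}.} \emph{Splitting the Milnor fiber}: Let $B$ be a closed Milnor ball for $f$, and let
\[
M_{t,\epsilon}=\{f+tq=\epsilon\}\cap B .
\]
Shrink $\delta$ so that these hypersurfaces are smooth along $\partial B$ and transverse to it for $|t|,|\epsilon|\leq\delta$. Their boundaries then form a trivial family, and we identify each of them with $Y_f$. Whenever $M_{t,\epsilon}$ is smooth, it is a Stein filling of $(Y_f,\xi_{can})$ that is diffeomorphic to $M_f$ and has $c_1=0$.

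The pairs $(t,\epsilon)$ for which $M_{t,\epsilon}$ is singular form an analytic curve. After shrinking $\delta$ again, its branches other than the axis $\epsilon=0$ meet that axis only at the origin. So for each $t_1>0$, the surface $M_{t,\epsilon}$ is smooth for all $t\in[t_1,\delta]$ and all sufficiently small $\epsilon>0$.

For small $s>0$, let $B_s$ be the image of the unit ball under the scaling $(x,y,z)\mapsto(s^{w_1}x,s^{w_2}y,s^{w_3}z)$, and let $N=M_{t,\epsilon}\cap B_s$. Since $\ord_wf\geq d$, the scaling identifies $N$ with the subset of the unit ball given by
\begin{equation}\label{scale}
h_t+O(s)=\epsilon s^{-d}.
\end{equation}
We always take $s$ small, and then $\epsilon>0$ small in terms of $s$. These choices can be made uniformly for $t\in[t_1,\delta]$. Then $N$ is diffeomorphic to the Milnor fiber of $h_t$, so it is simply-connected. By Gray stability, $\partial N$ is contactomorphic to $\Sigma_t$.

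The bodies $B_s\subset\operatorname{int}B$ are strictly convex. A regularized maximum of suitably normalized defining functions is a strictly convex function with both $\partial B_s$ and $\partial B$ as level sets. Its restriction to $M_{t,\epsilon}$ is strictly plurisubharmonic. So $M_{t,\epsilon}$ is the union of the Stein domain $N$ and a Stein cobordism.\\

\textbf{\underline{Part 2}.} \emph{A holomorphic form of large norm}: By \eqref{aw}, the $2$-form
\[
\eta_t=\Res\frac{z\,dx\,dy\,dz}{h_t}
\]
on $\{h_t=0\}\setminus\{0\}$ is $\C^*$-invariant. Its contraction with the Euler vector field descends to a nonzero $1$-form $\omega_t$ on $E_t$. This form is holomorphic even at the non-free orbits, since a holomorphic $1$-form on a disk that is invariant under a finite rotation group comes from the quotient. In particular, $E_t$ has genus $g\geq1$.

If $T$ is the vertical torus over a curve $c$, integration along the orbits gives
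\begin{equation}\label{fiber}
\int_T\eta_t=\pm2\pi i\int_c\omega_t .
\end{equation}

\begin{lemma}\label{norm}
The norm $\|\omega_t\|^2=\frac i2\int_{E_t}\omega_t\wedge\overline{\omega}_t$ tends to infinity as $t\to0$.
\end{lemma}

\begin{proof}
If $\hat f=0$, then $E_t$ does not depend on $t$ and $\omega_t$ is $1/t$ times a fixed form. So assume that $\hat f\neq0$.

On $\{z\neq0\}$, the change to the coordinates $(x',y',z)$ is a $\C^*$-equivariant isomorphism. In rows 4--12 it gives $\eta_t=\Res(dx'dy'dz/h_t')$, because $|v|=v_1+v_2+1$. Let $P$ be the critical point in Definition~\ref{degen}. Choose an affine plane $H$ through $P$ on which one of $x',y',z$ is a nonzero constant, using $z$ in rows 1--3. Let $p=(p_1,p_2)$ be coordinates on $H$ centered at $P$, and put $\phi_t=h'_t|_H$ and $C_t=\{\phi_t=0\}$.

For $t>0$, the curve $C_t$ has finitely many points with $z=0$. Away from them it is smooth, and it maps to $E_t$ at most three-to-one, since the entries of $w'$ are at most $3$. The pullback of $\omega_t$ is $\kappa\Res(dp_1dp_2/\phi_t)$, for a constant $\kappa\neq0$ independent of $t$. Therefore
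\begin{equation}\label{area}
\|\omega_t\|^2\geq\frac{|\kappa|^2}{3}\int_{C_t}\frac{dA}{|\nabla\phi_t|^2},
\end{equation}
where $dA$ is Euclidean area.

The polynomial $\phi_0$ is not identically zero. By Euler's identity it vanishes at $P$, and so does its gradient. Thus $|\nabla\phi_0(p)|\leq L|p|$ near $P$, for some $L$. For small $r_0$, put $r_j=4^{-j}r_0$ and choose points $P_j\in C_0$ at distance $r_j$ from $P$. The balls $U_j$ with center $P_j$ and radius $r_j/2$ are disjoint.

Fix $J$. For small $t$ and $j=1,\dots,J$, we have $|\nabla\phi_t|\leq2Lr_j$ on $U_j$. By Hurwitz's theorem, $C_t$ also passes within $r_j/4$ of $P_j$. Lelong's inequality then shows that $C_t\cap U_j$ has area at least $\pi(r_j/4)^2$. So the integral in \eqref{area} is at least $J\pi/(64L^2)$ for all small $t$. Since $J$ is arbitrary, the lemma follows.
\end{proof}

\textbf{\underline{Part 3}.} \emph{An essential vertical torus}:

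\begin{lemma}\label{ess}
For some $(t,s,\epsilon)$ as in Part 1, a vertical torus in $\partial N$ has nonzero intersection number with a class in $H_2(M_{t,\epsilon})$.
\end{lemma}

\begin{proof}
Suppose not. The $\Sigma_t$, $0<t\leq\delta$, form a smooth family of manifolds with circle action. So we can choose simple closed curves $c_1,\dots,c_{2g}$ in $E_t$ that vary continuously with $t$, avoid the non-free orbits, and form a symplectic basis of $H_1(E_t)$. Let $T_j\subset\partial N$ be the vertical torus over $c_j$.

Since $M_{t,\epsilon}$ is simply-connected, $H_2(\partial M_{t,\epsilon})$ maps isomorphically onto the radical of its intersection form. By our assumption, $T_j$ is therefore homologous to a unique class $\Gamma_j\in H_2(Y_f)$. This class is locally constant in $(t,s,\epsilon)$. For each $t_1$, the parameters of Part 1 with $t\in[t_1,\delta]$ can be taken to form a connected set. Hence $\Gamma_j$ does not depend on the parameters.

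The holomorphic $2$-form
\[
\Theta_{t,\epsilon}=\Res\frac{z\,dx\,dy\,dz}{f+tq-\epsilon}
\]
is closed on $M_{t,\epsilon}$, so
\[
\int_{T_j}\Theta_{t,\epsilon}=\int_{\Gamma_j}\Theta_{t,\epsilon}=:I_j(t,\epsilon).
\]
The function $I_j$ is an integral over a cycle in $\partial B$, where the hypersurfaces remain smooth. So it is defined and continuous for all $|t|,|\epsilon|\leq\delta$.

By \eqref{aw}, the scaling of Part 1 turns $\Theta_{t,\epsilon}$ into the residue of $z\,dx\,dy\,dz$ along the hypersurface \eqref{scale}, with no extra factor. Let $\epsilon\to0$ and then $s\to0$. Using \eqref{fiber}, we obtain
\[
\pm2\pi i\int_{c_j}\omega_t=I_j(t,0)\qquad(0<t\leq\delta).
\]
Thus all periods of $\omega_t$ over a symplectic basis stay bounded as $t\to0$. By Riemann's bilinear relation, so does $\|\omega_t\|^2$. This contradicts Lemma~\ref{norm}.
\end{proof}

\textbf{\underline{Part 4}.} \emph{The exotic fillings}: Take $W=M_{t,\epsilon}$ and $N$ as in Lemma~\ref{ess}. We have $a=w_3\neq0$, so Proposition~\ref{reglue} applies. It gives Stein fillings $W_n$ of $(Y_f,\xi_{can})$, homeomorphic to $M_f$, with $c_1(W_n)$ nonzero and divisible by $n$. By Lemma~\ref{adj}, they represent infinitely many diffeomorphism types, and none is diffeomorphic to $M_f$.
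\end{proof}

\section{Exotic Stein fillings of homology spheres}

If $Y_f$ is a rational homology sphere, then $\mu_+=2p_g$ by \eqref{durfee}. So $\mu_+\geq3$ is equivalent to $p_g\geq2$, and the next result shows that the range in Theorem~\ref{main} is exact for such links.

\begin{theorem}\label{qhs}
Suppose that $Y_f$ is a rational homology sphere. Then $(Y_f,\xi_{can})$ has a Stein filling that is homeomorphic to $M_f$ and has $c_1\ne0$ if and only if $p_g\geq2$. In that case it has infinitely many, up to diffeomorphism.
\end{theorem}

\begin{proof}
For $p_g\geq2$, apply Theorem~\ref{main}. If $p_g=0$, the singularity is simple. Every Stein filling is then diffeomorphic to $M_f$ \cite{oo2}, and so has $c_1=0$ by Lemma~\ref{adj}.

For $p_g=1$ we use a known Floer-theoretic argument; compare \cite{lin}. The singularity is minimally elliptic \cite{la}. Let $\mathfrak t$ be the $\mathrm{Spin}^c$ structure of $\xi_{can}$, which is self-conjugate because $c_1(\xi_{can})=0$. By N\'emethi's computation for minimally elliptic graphs \cite[Sections 6 and 8]{ne}, with coefficients in $\Z/2$,
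\[
HF_{\rm red}(-Y_f,\mathfrak t)\cong\Z/2 .
\]

Let $(W,J)$ be a Stein filling homeomorphic to $M_f$. The intersection form of $M_f$ is indefinite, so $b_2^+(W)>0$. The Stein structures $J$ and $-J$ give $\mathrm{Spin}^c$ structures $\mathfrak s_1,\mathfrak s_2$ on $W$ and contact invariants $e_1,e_2\in HF^+(-Y_f,\mathfrak t)$. Suppose that $c_1(J)\neq0$, so that $\mathfrak s_1\neq\mathfrak s_2$.

Regard the punctured $W$ as a cobordism from $-Y_f$ to $-S^3$. Plamenevskaya's theorem \cite[Theorem 4]{pl} says that $F^+_{W,\mathfrak s_i}(e_j)\neq0$ if and only if $i=j$. Since $b_2^+(W)>0$, the induced maps on $HF^\infty$ vanish \cite[Lemma 8.2]{os}, so both maps $F^+_{W,\mathfrak s_i}$ factor through $HF_{\rm red}$. Then $e_1$ and $e_2$ are linearly independent in $\Z/2$, which is impossible.
\end{proof}

For $f=x^{a_1}+y^{a_2}+z^{a_3}$, formula \eqref{count} says that $\mu_+$ is twice the number of triples of positive integers with $i/a_1+j/a_2+k/a_3<1$. Hence, if $a_1\leq a_2\leq a_3$,
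\begin{equation}\label{bries}
\mu_+\geq3\quad\Longleftrightarrow\quad\frac1{a_1}+\frac1{a_2}+\frac2{a_3}<1 .
\end{equation}

Let $a_1,\dots,a_m\geq2$ be pairwise coprime. The homology sphere $\Sigma(a_1,\dots,a_m)$ is the link of the complete intersection
\begin{equation}\label{hamm}
x_j^{a_j}+\alpha_jx_1^{a_1}+\beta_jx_2^{a_2}=0,\qquad j=3,\dots,m,
\end{equation}
with generic coefficients \cite{nr}. Its Milnor fiber is simply-connected \cite{ha} and has $c_1=0$.

\begin{theorem}\label{seif}
Every Seifert fibered homology sphere $\Sigma(a_1,\dots,a_m)$, $m\geq3$, other than $\Sigma(2,3,5)$, $\Sigma(2,3,7)$ and $\Sigma(2,3,11)$ has infinitely many exotic simply-connected Stein fillings of its canonical contact structure, all homeomorphic to the Milnor fiber.
\end{theorem}

\begin{proof}
Let $m=3$ and $a_1<a_2<a_3$. The inequality in \eqref{bries} holds for $(2,3,13)$, $(2,5,7)$ and $(3,4,5)$. Every pairwise coprime triple other than the three exceptions is termwise at least one of these. So Theorem~\ref{main} applies.

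Let $m\geq4$, and number the exponents so that $a_1<a_2<a_3$ are the three largest. They satisfy \eqref{bries}, since $a_1\geq3$. Add $tx_j$ to the $j$-th equation of \eqref{hamm} for each $j\geq4$, with $t\neq0$ small. These equations can then be solved for $x_4,\dots,x_m$ near the origin. So the deformed surface has the singularity $f=x^{a_1}+y^{a_2}+z^{a_3}$ there.

Cutting a nearby smooth fiber along a small sphere writes the Milnor fiber of \eqref{hamm} as $M_f\cup Z$. Here $Z$ is a Stein cobordism with $c_1(Z)=0$ whose concave end is $(Y_f,\xi_{can})$. Let $W_n$ be the fillings of $Y_f$ from the proof of Theorem~\ref{main}. Then $W_n\cup Z$ is a Stein filling of $\Sigma(a_1,\dots,a_m)$ with its canonical contact structure.

The manifolds $W_n$ and $M_f$ are smooth and simply-connected, and they have isomorphic intersection forms. Their common boundary $Y_f$ is a homology sphere, so the identification of their boundaries extends to a homeomorphism \cite{bo}. Hence $W_n\cup Z$ is homeomorphic to $M_f\cup Z$. Finally, $H^2(W_n\cup Z)=H^2(W_n)\oplus H^2(Z)$, and the first Chern class is $(c_1(W_n),0)$. Lemma~\ref{adj} completes the proof.
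\end{proof}

We end by returning to the examples of \cite{ao1}. Let $Y_{g,(p)}$ be the manifold with an open book whose page has genus $g\geq1$ and one boundary component, and whose monodromy is the $p$-th power of the boundary twist, $p\geq1$. Exotic simply-connected fillings of $Y_{g,(p)}$ were constructed in \cite{ao1} for $p=2$ and $g\geq6$.

\begin{corollary}
The canonical contact structure has infinitely many exotic simply-connected Stein fillings on each of the following:
\begin{itemize}
\item the link of any isolated hypersurface singularity in $\C^3$ of multiplicity at least $5$;
\item the link of $x^{a_1}+y^{a_2}+z^{a_3}$, where $a_1\leq a_2\leq a_3$ and $1/a_1+1/a_2+2/a_3<1$;
\item the manifold $Y_{g,(p)}$, for every $(g,p)$ other than $(1,1)$ and $(1,2)$.
\end{itemize}
\end{corollary}

\begin{proof}
A singularity of multiplicity at least $5$ deforms to one with a nonsingular quintic tangent cone. The latter has $\mu_+=8$ by \eqref{count}, and its Milnor fiber embeds in $M_f$. So Theorem~\ref{main} gives the first item, and together with \eqref{bries} it gives the second.

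The $(4g+2)$-th power of the monodromy of the $(2,2g+1)$ torus knot is the boundary twist. Hence $Y_{g,(p)}$ is the link of $x^2+y^{2g+1}+z^{(4g+2)p}$. For this polynomial, \eqref{bries} reads $2+2/p<2g+1$, which fails only for $(g,p)=(1,1)$ and $(1,2)$.
\end{proof}

\end{document}
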